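\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\oJ}{\overline{J}}
\newcommand{\ud}{\underline{d}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\main}{\mathrm{main}}
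\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\dv}{div}

\title{Compactified Jacobians of reduced curves as Mumford models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which compactified Jacobians of a one-parameter smoothing of a reduced curve are Mumford models. This happens exactly when the curve is seminormal and its generalized Jacobian has finitely many orbits on the special fiber. In particular, it happens for every stability condition, fine or not, when the singularities are nodes and spatial triple points. For any seminormal curve the closure of the generic fiber is a Mumford model, and we compute its polytopal decomposition. The proofs rest on a characterization of the Mumford models of an abelian variety in terms of their special fibers.
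\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $K$ be an algebraically closed field, complete for a nontrivial rank 1 valuation, with valuation ring $R$, maximal ideal $\fm$ and residue field $k$. We fix a \emph{one-parameter smoothing} of a reduced curve $X$. This is a flat projective $R$-scheme $\cX$ with special fiber $X$, whose generic fiber $\cX_K$ is a smooth connected curve of genus $g$. The singularities of $X$ are arbitrary, and $\cX$ need not be defined over a discrete valuation ring. Following Fava, Pagani and Viviani \cite{FPV1}, a \emph{compactified Jacobian} of degree $d$ is a proper $R$-scheme $\oJ$ with generic fiber $\Pic^d(\cX_K)$ that is the good moduli space of an open substack of the stack of rank 1 torsion free sheaves of degree $d$. This covers the classical spaces defined by numerical polarizations \cite{OS,Ishida,Simpson,Esteves}, as well as the larger class defined by V-stability conditions \cite{Viviani,FPV1,FPV2}.

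Christ, Payne and Shen proved that, if $X$ is nodal and $\oJ$ is given by a numerical polarization, then $\oJ$ is a Mumford model of $\Pic^d(\cX_K)$ \cite[Theorem~1.1]{CPS}. That is, it is obtained by nonarchimedean uniformization from a polytopal decomposition of the skeleton. Viviani extended this to the fine V-compactified Jacobians of nodal curves \cite[Corollary~F]{Viviani}. Our main theorem decides the question for every compactified Jacobian of every reduced curve. Recall that $X$ is \emph{seminormal} if each singularity is an \emph{$n$-fold point}, formally isomorphic to the union of the coordinate axes in $\mathbb A^n$ for some $n$. We write $\Jac(X)$ for the generalized Jacobian.

\begin{thm}\label{thm:main}
For a compactified Jacobian $\oJ$ of $\cX$, the following are equivalent:
\begin{enumerate}
\item $\oJ$ is a Mumford model of $\Pic^d(\cX_K)$;
\item $X$ is seminormal and $\oJ$ is flat over $R$;
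\item $X$ is seminormal and $\Jac(X)$ has finitely many orbits on $\oJ_k$.
\end{enumerate}
\end{thm}

\noindent This identifies the largest class of curves for which the theorem of \cite{CPS} holds for all stability conditions.

\begin{cor}\label{cor:triple}
All compactified Jacobians of $\cX$ of degree $d$ are Mumford models if and only if every singularity of $X$ is a node or a $3$-fold point.
\end{cor}

\noindent Even for nodal curves this adds the compactified Jacobians that are neither fine nor classical. With four or more branches the special fiber of $\oJ$ can be too large, and it is natural to pass to the \emph{main component}, the scheme theoretic closure of the generic fiber. No normalization is needed.

\begin{thm}\label{thm:component}
Let $P$ be the main component of a compactified Jacobian of $\cX$.
\begin{enumerate}
\item If $X$ is seminormal, then $P$ is a Mumford model. The cells of its decomposition are the sets $\theta_F$ of Definition~\ref{def:theta}, one for each $\Jac(X)$-orbit of polystable sheaves $F$ that are limits of line bundles on $\cX_K$.
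\item If $P$ is a Mumford model and some line bundle on $X$ is polystable, then $X$ is seminormal.
\end{enumerate}
In particular, $X$ is seminormal if and only if the main components of all compactified Jacobians of degree $d$ are Mumford models.
\end{thm}

\noindent The hypothesis on line bundles in (2) cannot be removed. In \S\ref{sec:example} we give a curve that is not seminormal, with a polarization, for which $P$ is a Mumford model for one smoothing and is not for another.

The proof in \cite{CPS} starts from Oda and Seshadri's description of the special fiber and of the Namikawa decomposition. We instead produce the decomposition from a group action. An abelian variety $A$ over $K$ has a canonical analytic subgroup $A_1\subset A^\an$ whose reduction is a semiabelian variety $G$ over $k$; see \S\ref{sec:uniformization}.

\begin{thm}\label{thm:criterion}
A flat proper $R$-scheme $P$ with generic fiber $A$ is a Mumford model if and only if $P_k$ is reduced and has an action of $G$ for which the reduction map $\red\colon A(K)\to P(k)$ is equivariant with respect to $A_1(K)\to G(k)$.
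\end{thm}

\begin{rmk}
Theorem~\ref{thm:criterion} is an analogue for abelian varieties of Gubler and Soto's classification of normal toric varieties over $R$ \cite{GS}. Polarized degenerations with a semiabelian action were studied by Alexeev \cite{Alexeev}. Feusi and Molcho describe equivariant compactifications of Jacobians that are assumed to be toroidal \cite{FM}; here that property is a conclusion. Grassmannians and hypersimplices, which appear below, also govern the Hilbert schemes of curves with $n$-fold points studied by R\'ios Ortiz and Sendra-Arranz \cite{RS}. We do not treat bases of higher dimension; see \cite{MW,BMP} for logarithmic Picard groups and their relation to fine compactified Jacobians of nodal curves in that setting.
\end{rmk}

In \S\ref{sec:sheaves} we collect general facts on compactified Jacobians. In \S\ref{sec:extensions} we give toric charts for limits of line bundles at an $n$-fold point and compute their tropicalizations. Theorem~\ref{thm:criterion} is proved in \S\ref{sec:decompositions}, and the remaining results in \S\ref{sec:Mumford}.

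\section{Torsion free sheaves and compactified Jacobians}\label{sec:sheaves}

We will use the following standard facts. A flat $R$-scheme of finite type is finitely presented, and if its generic fiber is irreducible of dimension $g$ then its special fiber has pure dimension $g$. Each of its $k$-points lifts to an $R$-point. The same lifting property holds for flat algebraic stacks locally of finite type and for admissible formal schemes. We write $\varpi$ for a nonzero element of $\fm$.

\subsection{Partial normalizations}
Let $\cT_\cX$ be the algebraic stack of flat, finitely presented families of rank 1 torsion free sheaves on $\cX$. Let $\cT_X$ be its special fiber, and let $\cT_\cX^\main$ be the closure of its generic fiber. The $k$-points of $\cT_\cX^\main$ are the sheaves on $X$ that lift to $\cX$, and we call them \emph{limit sheaves}. The degree of a sheaf $F$ on $X$ is $\chi(F)+g-1$. For a subcurve $Y$, we write $Y^c$ for the complementary subcurve and $F_Y$ for $F|_Y$ modulo torsion. Let $\nu\colon X^\nu\to X$ be the normalization and $X_0\to X$ the seminormalization.

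\begin{lma}[cf.\ {\cite[Lemma~3.1]{Beauville99}}]\label{lma:closed}
Pushforward along a partial normalization $X_1\to X$ is a closed immersion $\cT_{X_1}\to\cT_X$.
\end{lma}

\begin{proof}
Choose an effective Cartier divisor $D$ on $X$ with $\cO_{X_1}(-D)\subset\cO_X$. A family $F$ is an $\cO_{X_1}$-module, necessarily in a unique way, if and only if the ideal $\cO_{X_1}(-D)$ annihilates $F|_D$. This condition is closed, since $F|_D$ is locally free over the base.
\end{proof}

Fix a semistable model $\cX'\to\cX$ with special fiber $X'$, and put $G=\Jac(X')$. For $A=\Pic^0(\cX_K)$, the group $A_1(K)$ is $\Jac(\cX')(R)$ and its reduction is $G$ \cite[Theorem~5.1]{BL84}, \cite[\S7]{BR}. We identify $\Pic^d(\cX_K)$ with $A$ by choosing a point.

\begin{lma}\label{lma:jac}
Pullback factors as $\Jac(X)\twoheadrightarrow\Jac(X_0)\hookrightarrow G$. If $X$ is seminormal, then $\Jac(\cX)\cong\Jac(\cX')$.
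\end{lma}

\begin{proof}
The scheme $\cX$ is normal, so $X'\to X$ has connected fibers. Hence the direct image of $\cO_{X'}$ is the sheaf of functions on $X^\nu$ that are constant on the fibers of $\nu$, which is $\cO_{X_0}$. By the projection formula, $\Jac(X_0)\to G$ is a monomorphism. The first map is surjective, as for any partial normalization. If $X=X_0$, then both groups have dimension $g$, so $\Jac(\cX)\to\Jac(\cX')$ is a fiberwise isomorphism of smooth groups.
\end{proof}

\subsection{Good moduli spaces}\label{sec:gms}
Let $\cJ\subset\cT_\cX$ be the open substack that defines a compactified Jacobian $\oJ$. We call the $k$-points of $\cJ$ \emph{semistable} and the closed ones \emph{polystable}, and write $[F]$ for the image of $F$ in $\oJ$. We use the following properties of good moduli spaces \cite[\S\S4, 9]{Alper}.
\begin{itemize}
\item The map $\cJ\to\oJ$ is quasicompact, surjective and universally closed. It is universal for maps to schemes, and remains a good moduli space after base change.
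\item The scheme theoretic image of a closed substack is its good moduli space, and taking images commutes with intersecting closed substacks.
\item The fiber over a $k$-point contains exactly one polystable sheaf, which lies in the closure of each point of the fiber.
\item The good moduli space of a reduced or normal stack is reduced or normal.
\end{itemize}
In particular, the main component $P$ is the good moduli space of $\cJ\cap\cT_\cX^\main$.

Part (1) of the next lemma was proved for fine compactified Jacobians of nodal curves in \cite[Lemma~7.2]{PT}.

\begin{lma}\label{lma:action}
Let $\oJ$ be a compactified Jacobian.
\begin{enumerate}
\item Tensor product with $\Jac(X)$ preserves $\cJ_k$, and induces an action on $\oJ_k$.
\item If $F$ is polystable and $L\in\Pic^d(\cX_K)(K)$, then $\red(L)=[F]$ if and only if $F$ has a lift with generic fiber $L$.
\end{enumerate}
In particular, $\red$ is equivariant with respect to $\Jac(\cX)(R)\to\Jac(X)(k)$.
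\end{lma}

\begin{proof}
Let $F$ be semistable and $L\in\Jac(X)(k)$. The set of $L'$ with $F\otimes L'$ semistable is open and nonempty. Choose a point $\cL$ of $\Jac(X)$ over a discrete valuation ring, with special fiber $L$ and generic fiber in this set. Since $\cJ_k$ is universally closed, after extending the ring the generic fiber of $F\otimes\cL$ extends to a family $\cF$ in $\cJ_k$. The family $\cF\otimes\cL^{-1}\otimes L$ has semistable special fiber, and its generic fiber is $F\otimes L$. So $F\otimes L$ is semistable. The action descends by the universal property.

For (2), suppose $\red(L)=[F]$. The closure of $L$ in $\cJ$ has closed image, so it meets the fiber over $[F]$ and therefore contains $F$. It is flat over $R$, so it has an $R$-point through $F$. The converse is clear.
\end{proof}

\subsection{Polarizations}
A \emph{polarization} $\psi$ assigns a real number to each irreducible component of $X$, with total $d+1-g$. Write $\psi_Y$ for the sum over the components of $Y$. A sheaf $F$ of degree $d$ is $\psi$-semistable if $\chi(F_Y)\geq\psi_Y$ for all subcurves $\emptyset\neq Y\subsetneq X$, and $\psi$-stable if these inequalities are strict. Stability is an open condition, and stable sheaves are polystable.

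By \cite[Theorems~A and~B]{FPV1}, over a Noetherian base every V-stability condition, and in particular every polarization, defines an open substack with a proper good moduli space. This space is a scheme when smooth sections meet all components of all fibers. Now $\cX$ and such sections descend to a Noetherian local subring of $R$, and a stability condition on $X$ induces one on every fiber. Hence, by base change, these compactified Jacobians exist over $R$. We write $\oJ(\psi)$ for the one given by $\psi$.

\begin{lma}[cf.\ {\cite[\S2]{MRV}}]\label{lma:stable}
Every indecomposable rank 1 torsion free sheaf $F$ on $X$ is stable for some polarization.
\end{lma}

\begin{proof}
Let $F^Y=\ker(F\to F_{Y^c})$, so that stability reads $\chi(F^Y)<\psi_Y$. The function $Y\mapsto\chi(F^Y)$ is supermodular, because $F^Y+F^{Y'}$ has finite colength in $F^{Y\cup Y'}$. Order the components, let $Y_j$ be the union of the first $j$, and give the $j$th component the weight $\chi(F^{Y_j})-\chi(F^{Y_{j-1}})$. By supermodularity, each $Y$ has weight at least $\chi(F^Y)$. If the components of $Y$ come last, its weight is $\chi(F)-\chi(F^{Y^c})$, which is strictly larger because $F\neq F^Y\oplus F^{Y^c}$. Take $\psi$ to be the average over all orderings.
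\end{proof}

\section{Extensions of line bundles at multiple points}\label{sec:extensions}

In this section $X$ is seminormal.

\subsection{Sheaves and subspaces}\label{sec:subspaces}
Let $\widetilde\cO=\prod_{i=1}^n k[[x_i]]$ be the normalization of the complete local ring of an $n$-fold point, with idempotents $1_i$. For a subspace $V\subset k^n$, put
\[
M_V=\{f\in\widetilde\cO: f(0)\in V\}.
\]
A rank 1 torsion free module $M$ lies between $\widetilde\cO M\cong\widetilde\cO$ and its radical, so it is isomorphic to some $M_V$. If $V$ and $V'$ lie in the same coordinate hyperplanes, then any isomorphism $M_V\cong M_{V'}$ is multiplication by a unit of $\widetilde\cO$. Hence these modules are isomorphic if and only if $V$ and $V'$ are in the same $\GG_m^n$-orbit.

Choose $I\subset\{1,\dots,n\}$ such that $V$ projects isomorphically to $k^I$. Then $V$ has a basis $1_i+\sum_{j\notin I}b_{ij}1_j$, for $i\in I$. We set $b_{ij}=0$ for the remaining pairs $i\neq j$, and call $b$ a \emph{matrix} of $M_V$. The branch $i$ is \emph{isolated} if $b_{ij}=b_{ji}=0$ for all $j$, or equivalently if $1_iM_V\subset M_V$.

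Globally, let $L$ be a line bundle on $X^\nu$, and let $V=(V_x)$ consist of a subspace $V_x\subset L|_{\nu^{-1}(x)}$ for each singular point $x$. Let $F(L,V)\subset\nu_*L$ be the sheaf of sections whose values lie in the $V_x$. Every $F$ has this form, with $L$ equal to $\nu^*F$ modulo torsion. The multidegree of this $L$ is the \emph{multidegree} of $F$.

\begin{lma}\label{lma:specialization}
Every $k$-point in the closure of $F(L,V)$ in $\cT_X$ is of the form $F(L,V')$, with $V'$ in the closure of the $\Aut(L)$-orbit of $V$.
\end{lma}

\begin{proof}
Such a point is the special fiber of a family over $k[[\tau]]$ whose generic fiber is constant, equal to $F(L,V)$. The special fiber is torsion free, so the family is determined, inside its generic fiber, by its stalks at the generic points of $X$. These differ from the stalks of the constant family by powers of $\tau$, that is, by a one-parameter subgroup $a(\tau)$ of $\Aut(L)$. The family $F(L,a(\tau)V)$, extended over $\tau=0$ by properness of Grassmannians, has the same stalks.
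\end{proof}

\subsection{A chart in genus zero}
Let $Y\subset\PP^n_k$ be the closure of the coordinate axes of $\mathbb A^n$, and let $\cY$ be a one-parameter smoothing of $Y$, so that $\cY_K\cong\PP^1$. Choose a section $p_0$ through the origin and a section $p_i$ through the point at infinity of the $i$th axis. Since $H^1(Y,\cO_Y)=0$, the coordinates lift to functions $x_i\in H^0(\cY,\cO(p_i))$ vanishing on $p_0$. They generate the coordinate ring of $\cY\smallsetminus(p_1\cup\dots\cup p_n)$. For $i\neq j$, put $c_{ij}=x_j(p_i)\in\fm\smallsetminus\{0\}$. Comparing poles gives the familiar equations (cf.\ \cite{Polishchuk})
\begin{equation}\label{eq:ring}
x_ix_j=c_{ij}x_i+c_{ji}x_j.
\end{equation}

Let $Z$ parametrize families $F$ in $\cT_\cY$ with vanishing cohomology, together with a generator $e_i$ of the line bundle $H^0(F(p_i))$ for each $1\leq i\leq n$. It is a $\GG_m^n$-torsor over an open substack of $\cT_\cY$. Since $e_i,e_j$ form a basis of $H^0(F(p_i+p_j))$, there are functions $b_{ij}$ on $Z$ with
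\begin{equation}\label{eq:module}
x_je_i=c_{ij}e_i+b_{ij}e_j\qquad(i\neq j).
\end{equation}
For $I\subset\{1,\dots,n\}$, let $Z_I\subset\mathbb A_k^{n(n-1)}$ be the subspace on which $b_{ij}=0$ unless $i\in I$ and $j\notin I$.

\begin{prop}\label{prop:chart}
The functions $b_{ij}$ embed $Z$ as a closed subscheme of $\mathbb A_R^{n(n-1)}$.
\begin{enumerate}
\item The special fiber $Z_k$ is the reduced union of the $Z_I$. The completed stalk at the origin of the sheaf given by $b\in Z_I(k)$ has matrix $b$.
\item The generic fiber is the torus $\GG_m^n/\GG_m$, embedded by $b_{ij}=c_{ji}\lambda_i/\lambda_j$. Its closure $Z^\main$ has reduced special fiber.
\item If $|I|=1$ or $|I|=n-1$, then $Z_I\subset Z^\main$.
\end{enumerate}
\end{prop}

\begin{proof}
We describe sheaves by matrices, as in the theory of spectral curves \cite{Beauville90}. The function $t=\sum x_i$ defines a finite map $\cY\to\PP^1_R$ whose fiber over $\infty$ is $p_1+\dots+p_n$. For a family in $Z$, the $e_i$ identify $t_*F$ with $\cO(-1)^n$. The action of $t_*\cO_\cY$ is determined by \eqref{eq:module} and by $x_ie_i=te_i-\sum_{j\neq i}x_je_i$.

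Conversely, it is a closed condition on $b$ that these formulas define a module structure over $t\neq\infty$. Near $\infty$, the algebra $t_*\cO_\cY$ is generated by the $x_i/t$. These preserve $\cO(-1)^n$ and act on its fiber at $\infty$ as the coordinate projections. So every such $b$ defines a flat family of sheaves on $\cY$ that are torsion free, have no cohomology, and have rank 1 at each $p_i$. This proves the first assertion.

Applying \eqref{eq:ring} to $e_i$ and comparing coefficients, we find for distinct $i,j,l$ that
\begin{equation}\label{eq:relations}
b_{ij}b_{ji}=c_{ij}c_{ji},\qquad b_{ij}b_{jl}=(c_{lj}-c_{ij})\,b_{il}.
\end{equation}
Modulo $\fm$ these are squarefree monomial equations, and they define the reduced union of the $Z_I$. Each $b\in Z_I(k)$ does lie in $Z$, since \eqref{eq:module} is satisfied by the elements
\begin{equation}\label{eq:generators}
e_i=1_i+\sum_{j\notin I}b_{ij}1_j\quad(i\in I),\qquad e_j=x_j1_j\quad(j\notin I)
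\end{equation}
of $\prod k[x_i]$, which are independent over $k[t]$. They generate $M_V$, and (1) follows.

Over $K$ the only sheaf without cohomology is $\cO(-p_0)$, and $e_i=\lambda_ix_i$ with $\lambda$ defined up to a scalar. Then \eqref{eq:ring} gives $b_{ij}=c_{ji}\lambda_i/\lambda_j$. So the coordinate ring of $Z^\main$ is the $R$-subalgebra of $K[\lambda^{\pm1}]$ generated by these monomials. Its piece of degree $m\in\ZZ^n$, where $\sum m_i=0$, is spanned by the products $\prod b_{ij}^{f_{ij}}$ with $\sum_j(f_{ij}-f_{ji})=m_i$ for all $i$. Let $h(m)$ be the minimum of $\sum f_{ij}\val(c_{ji})$ over the nonnegative \emph{real} solutions $f$ of these equations. The incidence matrix of a directed graph is totally unimodular, so the minimum is attained at an integral $f$. Hence the piece of degree $m$ is generated by $c\lambda^m$, where $\val(c)=h(m)$. Since $h(rm)=rh(m)$ for $r\geq1$, every power of a generator is a generator. The special fiber therefore has no homogeneous nilpotents, which proves (2).

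If $I=\{i\}$, choose $\lambda$ so that the $b_{ij}$, for $j\neq i$, are arbitrary units. By \eqref{eq:relations}, all other coordinates lie in $\fm$. So $Z^\main$ contains a dense subset of $Z_I$. The case $|I|=n-1$ is the same.
\end{proof}

\subsection{Local structure of the stack}

\begin{lma}\label{lma:etale}
For each $n$-fold point $x$ of $X$ there is a smoothing $\cY_x$ of $Y$ such that $(\cX,x)$ and $(\cY_x,0)$ have a common \'etale neighborhood over $R$.
\end{lma}

\begin{proof}
Descend $\cX$ to a flat family over a finitely generated subring of $R$, and let $R_0$ be the completion of this subring at the prime under $\fm$. We take the subring so large that $x$ is a rational $n$-fold point with rational branches over the residue field of $R_0$. Since $R$ is complete, it is an $R_0$-algebra.

Deformations of reduced curves have no local-to-global obstructions, and formal deformations of projective curves are algebraizable. So there is a deformation of $Y$ over $R_0$ whose complete local ring at the origin is that of the descended family at $x$. By Artin approximation \cite[Tag~0CAV]{Stacks}, the two pointed schemes have a common \'etale neighborhood. Let $\cY_x$ be the base change to $R$. Its generic fiber is smooth at points specializing to the origin because $\cX_K$ is smooth, and at the other points because $Y\smallsetminus\{0\}$ is smooth.
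\end{proof}

Fix these neighborhoods, and let $Z_x$ be the chart attached to $\cY_x$.

\begin{prop}\label{prop:local}
Let $F$ be a sheaf in $\cT_X$, with a matrix $b_x$ at each singular point $x$. There is a pointed scheme $W$ with smooth pointed morphisms
\[
(\cT_\cX,F)\longleftarrow W\longrightarrow\Big(\prod_xZ_x,(b_x)\Big).
\]
For each $R$-point of $W$ through the base point, the associated sheaves on $\cX$ and $\cY_x$ are isomorphic on a common \'etale neighborhood of $x$.
\end{prop}

\begin{proof}
By a \emph{pair} we mean a family of rank 1 torsion free sheaves with a section that generates it at the generic points of every fiber. The section is injective, and its cokernel is finite and flat over the base. Pairs with $H^1=0$ form an algebraic space, which is open in a vector bundle over an open substack of $\cT_\cX$.

Over a henselian local base with residue field $k$, the cokernel splits according to the closed points of its support. By gluing with the structure sheaf along \'etale neighborhoods, deforming a pair is the same as deforming its restrictions to the henselizations of the family at these points. So the space of pairs is \'etale locally a product of factors, each depending only on such a restriction. The factor at a smooth point is smooth over $R$, being a germ of the Hilbert scheme of a smooth curve.

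Twisting by a line bundle is an automorphism of $\cT_\cX$. We may therefore assume that $H^1(F)=0$ and that $F$ underlies a pair. Transport the germ of this pair at $x$ to the origin of the special fiber of $\cY_x$, and add a large effective divisor in the smooth locus. This gives a pair with $H^1=0$, whose sheaf we call $F^{(x)}$. Up to smooth factors, the space of pairs on $\cX$ and the product of the spaces of pairs on the $\cY_x$ are \'etale locally isomorphic at these points, compatibly with the germs of the sheaves.

Finally, $F^{(x)}$ and the sheaf given by $b_x$ have isomorphic completed stalks. So they are locally isomorphic, and hence differ by a line bundle, which lifts to $\cY_x$. Twisting by these lifts and pulling back along $Z_x\to\cT_{\cY_x}$ gives $W$.
\end{proof}

The same proof applies over $k$ to any seminormal curve, connected or not, without a smoothing. Taking the closure of the generic fiber commutes with smooth pullback and with products. Proposition~\ref{prop:chart} now gives the following.

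\begin{cor}\label{cor:local}
Let $X$ be seminormal.
\begin{enumerate}
\item The stack $\cT_X$ is reduced, and it is smooth at each sheaf that has no isolated branch at any singular point.
\item The special fiber of $\cT_\cX^\main$ is reduced.
\item A sheaf is a limit sheaf if, at each singular point, it has a matrix with at most one nonzero row or at most one nonzero column.
\end{enumerate}
\end{cor}

\noindent For the smoothness in (1), note that a matrix with no isolated branch lies in only one $Z_I$.

\subsection{Tropicalization}
The formal fiber of $\cX$ at a singular point $x$ is isomorphic to that of $\cY_x$ at the origin. This is the complement in $\PP^{1,\an}$ of the disjoint closed discs $|x_i|\geq1$. Let $\Gamma_x$ be the metric tree spanned by the boundary points $\zeta_i$ of these discs. Attach each leaf $\zeta_i$ to the point of $\cX_K^\an$ over the generic point of the component containing the $i$th branch. The resulting metric graph $\Gamma$ is a skeleton of $\cX_K^\an$. By \cite{BR}, the skeleton of $\Pic^d(\cX_K)^\an$ is $\Pic^d(\Gamma)$, and retraction to it is induced by tropicalization of divisors.

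Let $o_x\in\Gamma_x$ be the retraction of $p_0$. Then $\ell_{ij}=\val(c_{ji})$ is the length of $[\zeta_i,\zeta_j]\cap[\zeta_i,o_x]$. For $w\in\RR^n$, choose a piecewise linear function $\varphi$ on $\Gamma_x$ with integer slopes and $\varphi(\zeta_i)=w_i$. Let $\dv(\varphi)$ be the divisor on $\Gamma_x$ given by the sums of its incoming slopes, and let $\iota_x(w)\in\Pic^0(\Gamma)$ be the class of its image. Two choices of $\varphi$ differ by a function that extends by zero to $\Gamma$, so $\iota_x$ is a well-defined continuous homomorphism.

\begin{defn}\label{def:theta}
Let $F=F(L,V)$ be a limit sheaf of multidegree $\ud$, with $L$ equal to $\nu^*F$ modulo torsion. At each singular point, choose a subset $I_x$ and a matrix $b$ for $V_x$ as in \S\ref{sec:subspaces}, and put
\[
Q_x=\{w\in\RR^n: w_j-w_i\leq\ell_{ij}\text{ for all }i\neq j,\text{ with equality if }b_{ij}\neq0\}.
\]
This is a polytope modulo constant vectors. We define
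\[
\theta_F=\Big[\ud+\sum_x\Big(\sum_{i\in I_x}\zeta_i-o_x\Big)\Big]+\sum_x\iota_x(Q_x)\ \subset\ \Pic^d(\Gamma).
\]
\end{defn}

A node contributes nothing if $F$ is free there, and otherwise contributes an arbitrary point of the corresponding edge. For nodal curves, $\theta_F$ is therefore the cell $\theta_{S,\ud}$ of \cite{CPS}. The next result is the counterpart of \cite[Proposition~4.2]{CPS}, and it shows that $\theta_F$ is independent of all choices.

\begin{prop}\label{prop:trop}
As $\cF$ ranges over the lifts of a limit sheaf $F$, the classes $\trop(\cF_K)$ form a dense subset of $\theta_F$.
\end{prop}

\begin{proof}
By smoothness, every lift of $F$, and every tuple of lifts of the $b_x$, comes from an $R$-point of $W$. A lift of $b=b_x$ is a point $\lambda$ such that $c_{ji}\lambda_i/\lambda_j$ reduces to $b_{ij}$. Then $w=\val(\lambda)$ satisfies $w_j-w_i\leq\ell_{ij}$, with equality exactly when $b_{ij}\neq0$. Any other such vector with entries in the value group is obtained by multiplying $\lambda$ by a vector that is constant on the connected components of the graph $\{ij:b_{ij}\neq0\}$, and this gives another lift. So the vectors $w$ that occur are dense in $Q_x$.

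It remains to compute $\trop(\cF_K)$. Choose a rational section $s$ of $\cF$ that generates it at the generic points of $X$. Let $m_i$ be the order of its reduction on the $i$th branch at $x$, as a section of $L$. On the formal fiber at $x$, identify $\cF_K$ with $\cO(-p_0)$ so that $e_i=\lambda_ix_i$. Then $s$ becomes a meromorphic function $h=(s/e_i)\lambda_ix_i$. By \eqref{eq:generators}, the reduction of $e_i$ has order $0$ on the $i$th branch if $i\in I_x$, and order $1$ otherwise.

We apply the slope formula \cite[Theorem~5.15]{BPR13} to $\varphi=\val(h)|_{\Gamma_x}$. Its value at $\zeta_i$ is $w_i$, and its outgoing slope there is $m_i+1$ if $i\in I_x$ and $m_i$ otherwise. So the part $\dv(h)-p_0$ of $\dv(s)$ in the formal fiber tropicalizes to
\[
\dv(\varphi)+\sum_{i\in I_x}\zeta_i-o_x+\sum_im_i\zeta_i.
\]
The terms $m_i\zeta_i$ for all $x$, together with the part of $\dv(s)$ that specializes to smooth points, add up to $\ud$.
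\end{proof}

\section{Polytopal decompositions from group actions}\label{sec:decompositions}

In this section $A$ is any abelian variety of dimension $g$ over $K$, and $P$ is a flat proper $R$-scheme with generic fiber $A$ and $\varpi$-adic completion $\widehat P$.

\subsection{Uniformization and formal models}\label{sec:uniformization}
We recall what we need from \cite[\S4]{Gubler10} and \cite[\S\S6--7]{Gubler13}. There is a uniformization $A^\an=E/M$ and a homomorphism $\trop\colon E\to N_\RR$ with kernel $A_1$, which maps $M$ isomorphically onto a lattice $\Lambda$. The reduction $G$ of $A_1$ is an extension of an abelian variety $B$ by a torus $T$ with cocharacter lattice $N$. A hyperplane or polytope in $N_\RR$ is \emph{admissible} if it is defined by affine functions with integer slopes and with constant terms in the value group.

A locally finite complex $\Delta$ of admissible polytopes gives an admissible formal model $\fE_\Delta$ of $\trop^{-1}(|\Delta|)$. Its special fiber is reduced and has an action of $G$ compatible with reduction. There is one orbit $O_Q$ for each $Q\in\Delta$, and a point reduces into $O_Q$ exactly when its tropicalization lies in the relative interior $Q^\circ$. The stabilizer of $O_Q$ is the subtorus $T_Q$ whose cocharacters are parallel to $Q$. The closure of $O_Q$ is a toric bundle over $B$ whose fan is the star of $Q$. In particular, if $u\in Q^\circ$, $y\in O_Q$, $a\in N$, and $u+\epsilon a\in(Q')^\circ$ for small $\epsilon>0$, then
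\begin{equation}\label{eq:limit}
\lim_{s\to0}a(s)y\in O_{Q'}.
\end{equation}

If $\Delta$ is a $\Lambda$-periodic decomposition of $N_\RR$, then $M$ acts freely on $\fE_\Delta$. The quotient, formed in the \'etale topology modulo each power of $\varpi$, is proper. We say that $P$ is the \emph{Mumford model} of $\Delta$ if $E\to A^\an$ extends to a morphism that induces $\fE_\Delta/M\cong\widehat P$.

As in \cite{CPS}, a key point is the following fact \cite[Proposition~3.13]{BPR16}: if an affine admissible formal scheme has reduced special fiber, then its coordinate ring is the ring of all power bounded functions on its generic fiber.

\begin{lma}\label{lma:extension}
Let $\mathfrak Y$ be an admissible formal scheme with reduced special fiber, and let $\phi\colon\mathfrak Y_K\to A^\an$ be a morphism. If $\red\circ\phi$ is constant on the $K$-points of each formal fiber, then $\phi$ extends uniquely to $\mathfrak Y\to\widehat P$.
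\end{lma}

\begin{proof}
We may assume that $\mathfrak Y$ is affine. By Raynaud's theorem \cite[Theorem~4.1]{BL93}, $\phi$ extends to a morphism $f$ on an admissible blowup $\rho\colon\mathfrak Y'\to\mathfrak Y$. By hypothesis, $f$ contracts the fiber of $\rho$ over each closed point $y$. Since $\rho$ is proper, $y$ has an affine neighborhood $\mathfrak U$ such that $f$ maps $\rho^{-1}(\mathfrak U)$ into an affine open of $\widehat P$. The functions on this affine open pull back to power bounded functions on $\mathfrak U_K$, and hence to functions on $\mathfrak U$.
\end{proof}

\subsection{The orbit attached to a point of the skeleton}
For the rest of this section, assume that $G$ acts on $P_k$ and that $\red$ is equivariant. We first adapt the toric method for resolving an equivariant rational map.

\begin{lma}\label{lma:dominate}
Every admissible polytope $\Pi$ has a finite admissible subdivision $\Delta'$ such that $E\to A^\an$ induces a morphism $f\colon\fE_{\Delta'}\to\widehat P$.
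\end{lma}

\begin{proof}
Let $\mathfrak U$ be a nonempty affine open in the formal abelian scheme lifting $B$, over which the Raynaud extension is trivial. The canonical model of the part of $\trop^{-1}(\Pi)$ over $\mathfrak U$ is affine. By Raynaud's theorem, its blowup in some open ideal $(f_0,\dots,f_r)$ maps to $\widehat P$. We may take $f_0$ to be a nonzero element of $\fm$. Changing the other generators modulo $f_0$, we may write each of them as a finite sum
\[
f_j=\sum_m\gamma_{jm}h_{jm}\chi^m.
\]
Here the $\chi^m$ are distinct characters, $\gamma_{jm}\in K^\times$, and $h_{jm}\in\cO(\mathfrak U)$ has nonzero reduction. Cut $\Pi$ by the hyperplanes on which two of the affine functions $\val(\gamma_{jm})+\langle m,\cdot\rangle$ agree, and let $\Delta'$ be the result.

On each $Q\in\Delta'$ one of these functions, say that of $(j,m)$, is smallest throughout. On the chart of $Q$ over $\mathfrak U$, every generator is then divisible by $\gamma_{jm}\chi^m$. The quotient $f_j/\gamma_{jm}\chi^m$ is not identically zero on $O_Q$, since its component of weight zero is the reduction of $h_{jm}$. So the ideal is invertible near some closed point $y\in O_Q$, and $\red$ is constant on the formal fiber of $y$. The group $A_1(K)$ acts transitively on $O_Q(k)$. By equivariance, $\red$ is constant on all formal fibers, and Lemma~\ref{lma:extension} applies.
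\end{proof}

The map $f$ is equivariant on $k$-points, so it takes each $O_Q$ onto a $G$-orbit in $P_k$. For $u\in Q^\circ$, put $O(u)=f(O_Q)$. If $u=\trop(y)$ with $y\in E(K)$, this is the orbit of $\red(y)$. Such points are dense in every admissible polytope, so $O(u)$ is independent of $\Pi$ and $\Delta'$, and it is $\Lambda$-periodic. Every $k$-point of $P$ lifts, so every orbit occurs. In particular, $P_k$ has finitely many orbits.

Let $N(u)\subset N_\RR$ be the span of the cocharacters that fix $O(u)$ pointwise.

\begin{lma}\label{lma:cells}
Let $u\in N_\RR$.
\begin{enumerate}
\item For $v$ near $u$ we have $N(v)\supset N(u)$, and $O(v)=O(u)$ if and only if $v-u\in N(u)$.
\item Let $a,a'\in N$. If $O$ is constant on $\{u+ra+r'a':|r|<\epsilon,\ 0<r'<\epsilon\}$ for some $\epsilon>0$, then $a\in N(u)$.
\end{enumerate}
\end{lma}

\begin{proof}
Choose $\Pi$ with $u$ in its interior. Let $u\in Q^\circ$ with $Q\in\Delta'$, and let $y\in O_Q(k)$.

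A point $v$ near $u$ lies in $(Q')^\circ$ for some $Q'$ that has $Q$ as a face. So $O(v)$ is in the closure of $O(u)$, and $N(v)\supset N(u)$. If $O(v)=O(u)$, then $T_{Q'}$ fixes $O(u)$, so $v-u\in N(u)$. Conversely, suppose $v-u\in N(u)$. Since $N(u)$ and the cone of $Q'$ at $u$ are rational, some $a\in N\cap N(u)$ points from $u$ into $(Q')^\circ$. Then $f(a(s)y)$ is constant, and \eqref{eq:limit} gives $O(v)=O(u)$.

For (2), choose a fan supported on the half plane $r'\geq0$ such that $(r,r')\mapsto ra+r'a'$ takes each cone into a cone of the star of $Q$. Let $S$ be its toric surface. The map $(s,s')\mapsto a(s)a'(s')y$ extends to $S\to\overline{O_Q}$, and $s'\colon S\to\mathbb A^1$ is proper. The fiber over $0$ is a chain of complete rational curves, made of the orbits of the cones that meet $\{r'>0\}$. By hypothesis, $f$ maps it into a single orbit. That orbit is isomorphic to a semiabelian variety, so the chain is contracted. Nearby fibers then map into an affine open of $P_k$, so they are contracted as well. Hence $a$ fixes a point of $O(u)$, and therefore all of $O(u)$.
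\end{proof}

\subsection{The decomposition}
A \emph{cell} is a connected component of a level set of $O$. A bounded set meets finitely many cells. By Lemma~\ref{lma:cells}(1), the cell of $u$ is open in $u+N(u)$, and
\begin{equation}\label{eq:segment}
\text{a segment parallel to $N(v)$ at each of its points $v$ lies in one cell.}
\end{equation}

\begin{prop}\label{prop:decomposition}
The closures of the cells form a $\Lambda$-periodic admissible polytopal decomposition $\Delta$ of $N_\RR$, and the cells are their relative interiors.
\end{prop}

\begin{proof}
We first show that each cell $\omega$ is convex. Suppose $[u_0,u_1]$ and $[u_0,u_2]$ lie in $\omega$, and that $u_1-u_0$ and $u_2-u_0$ are independent vectors in $N_\QQ$. For $0\leq t\leq1$, put $\sigma_t=(1-t)u_0+t[u_1,u_2]$. If some $\sigma_t$ is not contained in $\omega$, then there is a least such $t$, and it is positive. Lemma~\ref{lma:cells}(2) shows that $u_2-u_1\in N(v)$ at each interior point $v$ of $\sigma_t$. This also holds at the endpoints, which are in $\omega$. So $\sigma_t\subset\omega$ by \eqref{eq:segment}, a contradiction. Thus $[u_1,u_2]\subset\omega$.

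Two points of $\omega$ with difference in $N_\QQ$ are joined in $\omega$ by a polygonal path with edge vectors in $N_\QQ$. By induction on its length, the segment between them lies in $\omega$. Any point $z$ between two points of $\omega$ also lies between two nearby points of $\omega\cap(z+N_\QQ)$. Hence $\omega$ is convex. Its closure is locally a finite union of admissible polytopes, so it is locally an admissible polyhedron, with relative interior $\omega$.

Next, let $\Theta$ be a proper face of $\overline\omega$. At each $u\in\Theta^\circ$, apply Lemma~\ref{lma:cells}(2) with $a$ parallel to $\Theta$ and $a'$ pointing into $\omega$. By \eqref{eq:segment}, $\Theta^\circ$ lies in a single cell $\omega'$. We claim that $\omega'\cap\overline\omega$ is open in $\omega'$. Let $u$ be a point of it, let $v\in\omega$ be near $u$, and let $a\in N(u)$ be small. Then $v+a\in\omega$, by Lemma~\ref{lma:cells}(1) and \eqref{eq:segment}. Letting $v$ tend to $u$ proves the claim. So $\omega'$ is a relatively open convex subset of $\overline\omega$ containing $\Theta^\circ$, which forces $\omega'=\Theta^\circ$. The closures of the cells therefore form a polyhedral complex.

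It remains to show that the cells are bounded. A closed convex set has the same lineality space as its faces, so all cells have the same lineality space. Since $P_k$ has dimension $g$ and finitely many orbits, some orbit has finite stabilizer, and its cells are points. So no cell contains a line. If $\omega$ were unbounded, then $\omega+\lambda$ would meet a fixed bounded fundamental domain for infinitely many $\lambda\in\Lambda$. Two of these translates would coincide, and $\omega$ would contain a line.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
The conditions are necessary by \S\ref{sec:uniformization}. Assume that they hold, and let $\Delta$ be as in Proposition~\ref{prop:decomposition}. For $Q\in\Delta$, the torus $T_Q$ is by construction the largest subtorus of $T$ that fixes the orbit $O(Q^\circ)$.

Apply Lemma~\ref{lma:dominate} to $\Pi=Q$, and let $y\in O_Q(k)$. The fiber of $\fE_{\Delta'}\to\fE_\Delta$ over $y$ consists of one $T_Q$-orbit for each $Q'\in\Delta'$ with $(Q')^\circ\subset Q^\circ$. It is connected, by \eqref{eq:limit} and the connectedness of $Q^\circ$. The map $f$ contracts each of these orbits, and hence the whole fiber. By Lemma~\ref{lma:extension}, uniformization extends to $\fE_\Delta\to\widehat P$. By uniqueness this morphism is $M$-invariant, and it induces a proper morphism $\bar f\colon\fE_\Delta/M\to\widehat P$.

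We claim that the stabilizer of a point $p\in P(k)$ is affine. Let $Y$ be an irreducible component of $P_k$ through $p$. It has dimension $g$ and a dense orbit, so $G$ acts on it with finite kernel. An element that fixes all infinitesimal neighborhoods of $p$ in $Y$ acts trivially on $Y$. So the stabilizer acts on $\cO_{Y,p}/\fm_p^r$ with finite kernel for large $r$, which proves the claim. Its reduced identity component is then a subtorus of $T$, namely $T_Q$ if $p\in O(Q^\circ)$. It follows that $\bar f$ is quasifinite on each of the finitely many orbits, and so it is finite.

Over an affine open of $\widehat P$, the morphism $\bar f$ is thus given by a finite, $R$-flat algebra with the same generic fiber. Its elements are integral, hence power bounded. Since $P_k$ is reduced, $\bar f$ is an isomorphism.
\end{proof}

\section{Mumford models}\label{sec:Mumford}

We return to a compactified Jacobian $\oJ$ of $\cX$, with main component $P$.

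\subsection{The main component}

\begin{lma}\label{lma:unipotent}
If $P$ is a Mumford model, then every polystable limit sheaf $F$ is an $\cO_{X_0}$-module.
\end{lma}

\begin{proof}
Let $x$ be a singular point, and let $u\in\cO_{X_0,x}$ have value $1$ at $x$. Let $L_u$ be the invertible fractional ideal on $X$ that is generated by $u$ at $x$ and by $1$ elsewhere. It is trivial on $X_0$, so by Lemma~\ref{lma:jac} its image in $G$ is trivial. A lift of $L_u$ to $\cX$ therefore acts trivially on $P(k)$. By Lemma~\ref{lma:action}, the polystable sheaves $F\otimes L_u$ and $F$ have the same image in $\oJ$, and so they are isomorphic.

Thus $L_uF=aF$ for a rational function $a$. Since $L_uF$ and $F$ generate the same line bundle $\widetilde F$ on $X^\nu$, the function $a$ is constant on each component. Let $\mathfrak c$ be the conductor of $\nu$. On the finite dimensional space $\widetilde F_x/\mathfrak c\widetilde F_x$, the operator $a^{-1}u$ has semisimple part $a^{-1}$ and unipotent part $u$. It preserves the subspace $F_x/\mathfrak c\widetilde F_x$, and hence so does $u$. The elements $u$ span $\cO_{X_0,x}$.
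\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:component}]
Suppose $X$ is seminormal. Then $P_k$ is reduced, by Corollary~\ref{cor:local}(2) and \S\ref{sec:gms}. By Lemma~\ref{lma:jac}, $G=\Jac(X)$ and $A_1(K)=\Jac(\cX)(R)$. By Lemma~\ref{lma:action}, $G$ acts on $\oJ_k$ and $\red$ is equivariant. The image of $\red$ is $P(k)$, so the action restricts to $P_k$. Theorem~\ref{thm:criterion} shows that $P$ is a Mumford model.

Its cells correspond to the orbits in $P_k$, that is, to the orbits of polystable limit sheaves $F$. The closed cell of $F$ in the skeleton is the closure of the set of $\trop(L)$ with $\red(L)$ in the orbit of $[F]$. Translation by $A_1(K)$ does not change $\trop(L)$. So this closure is $\theta_F$, by Lemma~\ref{lma:action}(2) and Proposition~\ref{prop:trop}.

Line bundles on $X$ lift to $\cX$, so (2) follows from Lemma~\ref{lma:unipotent}. For the last assertion, apply Lemma~\ref{lma:stable} to a line bundle of degree $d$.
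\end{proof}

\subsection{Flatness}

\begin{prop}\label{prop:flat}
Let $X$ be seminormal. If $\Jac(X)$ has finitely many orbits on $\oJ_k$, or if no point of $X$ has more than three branches, then $\oJ=P$.
\end{prop}

\begin{proof}
It suffices to show that $P(k)=\oJ(k)$. Indeed, $\oJ_k$ is reduced by Corollary~\ref{cor:local}(1), so then $P_k=\oJ_k$. Since $P$ is flat and finitely presented, its ideal is finitely generated and vanishes modulo $\fm$. By Nakayama's lemma it vanishes along the special fiber, and it is zero on the generic fiber.

If there are at most three branches at each point, then every sheaf is a limit sheaf by Corollary~\ref{cor:local}(3), and we are done.

Suppose instead that there are finitely many orbits. Let $F(L,V)$ be semistable, and let $V$ vary in its product of Grassmannians. Semistability is open and $P_k$ is closed, so it suffices to show that $[F(L,V)]\in P$ for a dense set of $V$. We restrict to those $V$ whose Pl\"ucker coordinates are all nonzero.

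By Lemma~\ref{lma:specialization}, the polystable sheaf in the closure of $F(L,V)$ is $F(L,V')$, where each $V'_x$ is in the closure of the $\GG_m^n$-orbit of $V_x$. The orbits in this closure correspond to the faces of a hypersimplex \cite{GGMS}. Explicitly, there is a partition $I_1\sqcup I_0\sqcup I_*$ of the branches at $x$ such that $V'_x$ is in the orbit of $k^{I_1}\oplus V_x^*$, where $V_x^*$ is the projection to $k^{I_*}$ of $\{v\in V_x:v|_{I_1}=0\}$.

One choice of these partitions occurs for a dense set of $V$. The map $V_x\mapsto V_x^*$ is dominant, so the resulting $V_x^*$ are dense in a Grassmannian $\Gr(r,I_*)$. The sheaves $F(L,V')$ have only finitely many stalks up to isomorphism. By \S\ref{sec:subspaces}, the torus has a dense orbit on $\Gr(r,I_*)$. Comparing dimensions gives $r\leq1$ or $r\geq|I_*|-1$. So $V'_x$ has a matrix with at most one nonzero row or at most one nonzero column, and $F(L,V')$ is a limit sheaf by Corollary~\ref{cor:local}(3).
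\end{proof}

\subsection{Seminormality}
To show that $X$ is seminormal when $\oJ$ is a Mumford model, we cannot assume that any line bundle is semistable. We compare singularities instead.

\begin{lma}\label{lma:normal}
Let $\cJ_0\subset\cT_{X_0}$ be an open substack with a proper good moduli space $J_0$. If a polystable sheaf $F$ has finite stabilizer in $\Jac(X_0)$, then $J_0$ is normal at $[F]$.
\end{lma}

\begin{proof}
Let $X_1\to X_0$ be the partial normalization that detaches all isolated branches of $F$. Then $F$ is a smooth point of $\cT_{X_1}$, by Corollary~\ref{cor:local}(1). By Lemma~\ref{lma:closed} and \S\ref{sec:gms}, the image of $\cJ_0\cap\cT_{X_1}$ is a closed subscheme of $J_0$ that is normal at $[F]$. Since $J_0$ is reduced, it suffices to show that this image contains every point that specializes to $[F]$. Images commute with intersections, so for this purpose we may assume that $X_1$ detaches just one isolated branch, at a point $x$.

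If $X_1$ were connected, then the kernel of $\Jac(X_0)\to\Jac(X_1)$ would be a copy of $\GG_m$ fixing $F$. So $X_1=Y\sqcup Y^c$, where $Y$ is smooth at $x$ and meets $Y^c$ in $X_0$ only at the reduced point $x$. Moreover $F=F_Y\oplus F_{Y^c}$.

Every point specializing to $[F]$ is the image of the generic fiber $F'$ of a family $\cF$ over a discrete valuation ring with special fiber $F$. The quotients $F'_Y$ and $F'_{Y^c}$ extend to flat quotients of $\cF$. Their special fibers surject onto $F_Y$ and $F_{Y^c}$, with kernels of total length
\[
\chi(F'_Y)+\chi(F'_{Y^c})-\chi(F')\leq1.
\]
The inequality holds because the cokernel of $F'\to F'_Y\oplus F'_{Y^c}$ is a quotient of the fiber of $F'_Y$ at $x$. So one of the two kernels is zero. The direct sum of the corresponding quotient of $\cF$ and its kernel in $\cF$ is a family in $\cT_{X_1}$ with special fiber $F$, and hence it lies in $\cJ_0$. Its generic fiber is obtained from $F'$ by scaling an extension class to zero, so it has the same image in $J_0$ as $F'$.
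\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:flat} gives (3)$\Rightarrow$(2), and Theorem~\ref{thm:component} gives (2)$\Rightarrow$(1). Suppose that $\oJ$ is the Mumford model of $\Delta$. Then $G$ has finitely many orbits on $\oJ_k$, so by Lemma~\ref{lma:jac} we need only show that $X=X_0$.

Every polystable sheaf is a limit sheaf, and so lies in $\cJ_0=\cJ_k\cap\cT_{X_0}$ by Lemma~\ref{lma:unipotent}. Since $\oJ_k$ is reduced, it is the good moduli space of $\cJ_0$. By Lemma~\ref{lma:action}, the subgroup $\Jac(X_0)\subset G$ acts on $\oJ(k)$ by tensor product.

We claim that $T\subset\Jac(X_0)$. Otherwise, since the edges of $\Delta$ span $N_\RR$, there is an edge $Q$ with $T_Q\not\subset\Jac(X_0)$. The points in the image of $O_Q$ have finite stabilizer in $\Jac(X_0)$, so they are normal points of $\oJ_k$ by Lemma~\ref{lma:normal}. But $O_Q$ lies on two irreducible components of the special fiber of $\fE_\Delta$, which is \'etale over $\oJ_k$. This proves the claim.

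Next, an open orbit in $\oJ_k$ maps onto $B$. The quasicompact stack $\cJ_0$ is covered by finitely many families $F(L,V)$, each parametrized by a product of Grassmann bundles over a component of $\Pic(X^\nu)$. One of these parameter spaces has a dominant rational map to $B$. Rational maps from Grassmannians to abelian varieties are constant, so $\dim B\leq\dim\Jac(X^\nu)$.

Now $\Jac(X_0)$ is an extension of $\Jac(X^\nu)$ by a torus containing $T$. Therefore
\[
p_a(X_0)=\dim\Jac(X_0)\geq\dim T+\dim B=g=p_a(X),
\]
and $X=X_0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:triple}]
The condition is sufficient by Proposition~\ref{prop:flat} and Theorem~\ref{thm:component}. Conversely, suppose that all compactified Jacobians of degree $d$ are Mumford models. Then $X$ is seminormal. Suppose that a point $x$ has $n\geq4$ branches. Choose $F(L,V)$ of degree $d$, with $V_x$ a general plane and with a general line at each other singular point. Its stalks are indecomposable, so it is stable for some $\psi$ by Lemma~\ref{lma:stable}. It remains stable as $V_x$ varies in an open subset of $\Gr(2,n)$. Since $2(n-2)>n-1$, this subset meets infinitely many $\GG_m^n$-orbits. So $\oJ(\psi)_k$ has infinitely many $\Jac(X)$-orbits, contradicting Theorem~\ref{thm:main}.
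\end{proof}

\subsection{Example: Five concurrent lines of genus one}\label{sec:example}
Let $X\subset\PP^4$ be the cone over five points in linearly general position in $\PP^3$. It is unique up to isomorphism and has Hilbert polynomial $5m$. Its arithmetic genus is $1$, so it is not seminormal. Let $d=2$, and let $\psi$ take the value $2/5$ on each line.

\begin{prop}
The main component of $\oJ(\psi)$ is a Mumford model for some smoothings of $X$, and is not a Mumford model for others.
\end{prop}

\begin{proof}
Let $\cC$ be a Weierstrass cubic over $R$ with smooth generic fiber, whose special fiber $C$ is smooth or cuspidal. Let $p_1,\dots,p_5$ be disjoint sections of its smooth locus. Choose a basis $y_0,\dots,y_4$ of $H^0(\cO(\sum p_i))$ such that $y_0$ cuts out $\sum p_i$. Let $\beta\colon\cC'\to\cC$ be the blowup of $(\varpi,y_0)$. Its special fiber is $C$ with a line attached at each $p_i$. The morphism
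\[
\alpha=(y_0:\varpi y_1:\dots:\varpi y_4)\colon\cC'\to\PP^4_R
\]
embeds the generic fiber, contracts $C$, and maps the five lines onto a copy of $X$. Comparing Hilbert polynomials shows that its image $\cX$ is a smoothing of $X$.

Let $L$ be a rank 1 torsion free sheaf of degree $2$ on $C$. Then $H^1(L)=0$, and evaluation at the $p_i$ embeds $H^0(L)$ as a plane $V\subset k^5$. So $R^1\alpha_*\beta^*L=0$, and $F=\alpha_*\beta^*L$ is the sheaf $F(\cO,V)$ on $X_0$. The number $\chi(F_Y)$ is the rank of the projection of $V$ to the coordinates of $Y$. It is at least $1$, and it equals $2$ if $Y$ has at least three lines. So $F$ is $\psi$-stable. By the vanishing of $R^1\alpha_*$, the construction commutes with base change. We obtain a morphism $\gamma\colon\overline{\Pic}{}^2(\cC)\to P$ that is the identity on generic fibers. Its source is isomorphic to $\cC$.

Over any $k$-scheme, evaluating $H^0(F)$ at a smooth point of each line recovers the images of the $p_i$ under the pencil $|L|$. The $i$th and $j$th images agree exactly at the reduced point $L=\cO(p_i+p_j)$. So the cross ratio of the first four is a nonconstant function of $L$, and $\gamma$ is finite.

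Suppose $C$ is smooth. Then this cross ratio has degree $2$, and its fibers are the divisors $[L]+[L']$ with $L\otimes L'\cong\cO(p_1+p_2+p_3+p_4)$. Replacing $p_4$ by $p_5$ gives a different pencil. No subscheme of length $2$ is contracted by both, so $\gamma$ is a closed immersion. Hence $P\cong\cC$ is an elliptic curve over $R$, which is the Mumford model of its generic fiber.

Suppose $C$ is cuspidal. If $P$ were a Mumford model, then it would be normal, and $\gamma$ would be an isomorphism. This is impossible, because the special fiber of a Mumford model of an elliptic curve is smooth or nodal.
\end{proof}

\end{document}
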